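# Polynomial-time relaxation in a disordered dipolar spin system: One dissipative site is enough

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dissipation confined to one site can relax a many-body system that disorder would otherwise hold out of equilibrium. Simulations of eleven spins, made to model a molecular ultracold plasma, suggest that dipolar coupling makes the rate of this process algebraic in distance. Here we prove an algebraic bound for interacting systems of any size. The dissipative site loses excitations and regains them at a relative rate set by p > 0, which may be arbitrarily small. In a chain with couplings r^(−α), α > 1, dissipation at one end relaxes the spin at distance r within a time of order r^(4α+2)/p, independently of the chain length. The entire chain of N further spins relaxes within a time of order N^(4α+3)/p. These bounds hold up to logarithms, at every disorder strength, and for every realization of the fields. For equal loss and gain the global exponent improves to 2α+2, which is optimal in the class of Hamiltonians we treat. With random fields, polynomial relaxation extends to any position of the dissipative site and any dimension. For strictly pure loss we prove relaxation for almost all fields and show that no bound uniform in the fields exists.

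## I. Introduction

An isolated quantum system with strong disorder can retain its initial state for a very long time. Contact with a reservoir eventually erases this memory. When the contact occurs at a single site, the time required measures how well the remaining degrees of freedom are protected. That time also underlies numerical tests of many-body localization against thermal avalanches [2–4].

Wang et al. [1] recently observed that millimeter-wave excitation of a small fraction of the molecules in a prethermal nitric oxide plasma depletes the whole ensemble. They modeled this with a dipolar XY chain in random fields, subject to loss at one site. For eleven spins they found global relaxation, with local rates that fall algebraically with distance at weak dissipation. Their analytical argument concerns free fermions with uncorrelated modes. It leaves open whether a large interacting system relaxes completely, and how quickly.

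Few rigorous rates are available for this setting. Free-fermion chains with boundary reservoirs can be solved [5], and Ref. [6] surveys gaps in other chains. Algebraic criteria establish relaxation or controllability from one site, but give no rate [7,8]. Hypocoercivity converts the interplay of coherent motion and damping into a rate [9,10], although the many-body examples of Ref. [9] have noise on every site. Choe and Kang [11] recently treated the nearest-neighbor Heisenberg chain with one boundary reservoir and obtained the mixing-time bound exp[O(N log N)]. For a disordered power-law chain with boundary dephasing, Shen, Guo and Sun [12] fitted thermalization times that grow exponentially with length.

In this work, we show that power-law flip-flop coupling to a site with loss and gain gives polynomial relaxation. We know of no earlier polynomial bound for a single dissipative site that allows arbitrary disorder and interactions. The proof assumes no localization, thermalization or weak coupling.

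It rests on a known principle: unequal couplings make spins distinguishable. This principle appears in ensemble control [13], in control of the central spin model [8], and in proposals to remove dark states from nuclear spin pumping [14]. Our contribution is a quantitative many-body form of it.

## II. Model and methods

### A. Spins coupled to one dissipative site

We consider spins-1/2 labeled $0,1,\dots,N$, with $N\ge2$. We write $n_j=S_j^+S_j^-$ and $\hat N=\sum_j n_j$, and set $\hbar=1$. The Hamiltonian is

$$H=K+S_0^+B+S_0^-B^\dagger,\qquad B=\sum_{j=1}^N b_jS_j^- .\tag{1}$$

Here $K$ is **any** Hermitian operator that commutes with $n_0$ and $\hat N$. All $b_j$ are nonzero, and rotations about $z$ let us take $b_j>0$. The main example has real couplings and reads

$$H=\sum_i\epsilon_iS_i^z+\sum_{i<j}\left[J_{ij}(S_i^+S_j^-+\mathrm{h.c.})+U_{ij}S_i^zS_j^z\right],\tag{2}$$

so that $b_j=|J_{0j}|$.

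Site 0 undergoes jumps $L=\sqrt{\gamma q}\,S_0^-$ and $L=\sqrt{\gamma p}\,S_0^+$, where $q=1-p$ and $0\le p\le1/2$. Observables evolve as $X_t=e^{t\mathcal L}X$, with

$$\mathcal LX=i[H,X]+\mathcal DX,\qquad \mathcal DX=\sum_L\left(L^\dagger XL-\tfrac12\{L^\dagger L,X\}\right).\tag{3}$$

The model of Ref. [1] has $J_{ij}=J|i-j|^{-3}$, $U_{ij}=0$ and $p=0$. We assume $p>0$ unless stated otherwise. The product state $\rho_p=\bigotimes_j[pn_j+q(1-n_j)]$ is stationary, because it is a function of $\hat N$ and balances the two jumps.

We write $\|\cdot\|_\infty$ for the operator norm. Let $g\ge\max_jb_j$ be any energy such that

$$\|e^{sH}Ae^{-sH}\|_\infty\le2\|A\|_\infty\qquad(|s|\le1/g)\tag{4}$$

for all $A$ acting on site 0. The choice $g=3\|H\|_\infty$ always works.

Suppose that $H$ consists of one- and two-spin terms whose norms sum to at most $g_0$ at each site. The $k$-fold commutator of $H$ with $A$ then has norm at most $(2g_0)^kk!\,\|A\|_\infty$, so $g=4g_0$ works. We use this choice for Eq. (2).

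### B. Measures of relaxation

We use the inner product $\langle X,Y\rangle=\mathrm{tr}(\rho_pX^\dagger Y)$ and its norm $\|X\|$. We call $X$ centered if $\mathrm{tr}(\rho_pX)=0$.

Let $\Pi_j$ average an operator over spin $j$ in its stationary state, and put $Q_j=1-\Pi_j$. Then $\|Q_jX\|$ measures how much $X$ depends on spin $j$.

The relaxation time $\tau$ is the least $t$ for which $\|X_t\|\le\|X\|/e$ for all centered $X$. The evolution is a contraction (Sec. V A), so $\|X_t\|\le e^{1-t/\tau}\|X\|$ for such $X$. The Liouvillian gap is therefore at least $1/\tau$. Since $\|X\|_\infty\le p^{-(N+1)/2}\|X\|$, every initial state obeys

$$\|\rho(t)-\rho_p\|_1\le p^{-(N+1)/2}e^{1-t/\tau}.\tag{5}$$

Below, $C$ denotes absolute constants, and $C_\alpha$ denotes constants that depend only on $\alpha$.

## III. Results

### A. Relaxation of single spins and of the entire system

Suppose first that the $b_j$ are distinct. Define

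$$\beta=\sum_kb_k,\qquad m_j=1+\sum_{k\ne j}\frac{b_k}{|b_k-b_j|},$$

$$\kappa_j=\begin{cases}\beta^2m_j^2/(p\,b_j^4),&p<1/2,\\ m_j^2/b_j^2,&p=1/2,\end{cases}\qquad t_j=\frac{(\gamma+g)^2}{\gamma}\,\kappa_j .$$

Put $t_*=\sum_jt_j$ for $p<1/2$, and $t_*=\max_jt_j$ for $p=1/2$.

**Theorem 1.** Let $H$ have the form (1), with distinct $b_j$.

(a) For every operator $X$, every $j\ge1$ and every $T\ge1/\gamma$,

$$\frac1T\int_T^{2T}\|Q_jX_t\|^2\,dt\le C\,\frac{t_j}{T}\,\ln^2(e\gamma T)\,\|X\|^2 .\tag{6}$$

(b) The relaxation time satisfies

$$\tau\le C\,t_*\ln^2(e\gamma t_*).\tag{7}$$

The operator $K$, which contains all the fields and all interactions among spins $1,\dots,N$, enters only through $g$.

To interpret (a), prepare spin $j$ up and leave the others in equilibrium. With $X=(n_j-p)/\sqrt{pq}$, the excess population of that spin at time $t$ is $q\langle X,X_t\rangle$. Its magnitude is at most $\|Q_jX_t\|$. Its mean square over $[T,2T]$ is therefore small once $T$ exceeds $t_j$ by a logarithmic factor.

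### B. The power-law chain

Take Eq. (2) with $J_{ij}=J|i-j|^{-\alpha}$, $\alpha>1$, $|U_{ij}|\le J_{ij}$, and arbitrary fields in $[0,W]$. Place site 0 at one end. Then $g\le C_\alpha(W+J)$, $\beta\le C_\alpha J$, and

$$m_j=1+\sum_{k\neq j}\frac1{|1-(k/j)^\alpha|}\le C_\alpha\,j\ln(ej).$$

For the last bound, the terms with $k\le2j$ are at most $j/|k-j|$, and the others are at most $2(j/k)^\alpha$. Theorem 1 gives the following upper bounds, in units of $C_\alpha(\gamma+W+J)^2/(\gamma J^2)$.

| | Spin at distance $r$: $t_r$ | Entire chain: $t_*$ |
|---|---|---|
| $0<p<1/2$ | $r^{4\alpha+2}\ln^2(er)/p$ | $N^{4\alpha+3}\ln^2(eN)/p$ |
| $p=1/2$ | $r^{2\alpha+2}\ln^2(er)$ | $N^{2\alpha+2}\ln^2(eN)$ |

The bounds on $t_r$ do not depend on $N$.

An arbitrarily small reverse rate also gives the complete depletion seen in Ref. [1]. Choose $p=\varepsilon/(N+1)$ with $0<\varepsilon<1/2$. The state $\rho_p$ then gives the all-down state $|\!\Downarrow\rangle$ a weight of at least $1-\varepsilon$. By Eq. (5), **every initial state reaches $|\!\Downarrow\rangle$ with probability at least $1-2\varepsilon$ in a time of order $N^{4\alpha+5}/\varepsilon$**, up to logarithms.

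### C. Equal couplings and higher dimensions

Couplings coincide when the dissipative site sits at the center of a chain or inside a lattice. Without disorder, a reflection symmetry can then prevent relaxation. Unequal fields remove this obstruction.

**Theorem 2.** Let $H$ have the form (2), with any real couplings such that $b_{\min}=\min_j|J_{0j}|>0$. Put $\tilde\epsilon_j=\epsilon_j+(p-\frac12)U_{0j}$, and suppose that $w=\min_{1\le j<k}|\tilde\epsilon_j-\tilde\epsilon_k|>0$. Then Eq. (7) holds with

$$t_*=\frac{(\gamma+g)^2}{\gamma g^2}\,\Gamma^{C},\qquad \Gamma=N+\frac1p+\frac g{b_{\min}}+\frac gw .$$

For independent fields uniform on $[0,W]$, a union bound over pairs gives $w\ge\theta W/N^2$ with probability at least $1-\theta$. Thus, for any $W>0$, a connected lattice cluster with $J_{ij}=Jr_{ij}^{-\alpha}$ relaxes in polynomial time with high probability. This holds in every dimension and for every position of site 0.

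### D. Limits on relaxation and the case of pure loss

**Proposition 3.**

(a) Let $p=1/2$ and $K=\Lambda\mathsf S$, where $\mathsf S$ exchanges two spins $j,k\ge1$ and $\Lambda\ge2\beta$. Then

$$\tau\ge\frac{\Lambda^2}{8\gamma(b_j-b_k)^2}.$$

(b) For the chain of Sec. III B with $U_{ij}=0$, there are fields in $[0,C_\alpha J]$ for which $\tau\ge3/(8\gamma p)$. For these fields and $p=0$, a state with one excitation never decays.

Take $b_j=Jj^{-\alpha}$ in (a) and exchange the last two spins. This gives

$$\tau\ge\frac{\Lambda^2(N-1)^{2\alpha+2}}{8\alpha^2\gamma J^2},\qquad g\le6\Lambda .$$

For $p=1/2$ and $\gamma\le\Lambda$, Theorem 1(b) is therefore optimal up to logarithms in $N$, $g$ and $\gamma$ simultaneously. Part (b) shows that the factor $1/p$ cannot be improved in a bound valid for all fields.

**Proposition 4.** Let $p=0$, and let $H$ have the form (2) with all $J_{0j}\ne0$. For Lebesgue-almost every choice of fields, every initial state converges exponentially to $|\!\Downarrow\rangle$.

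## IV. Discussion

### A. Why disorder fails to protect distant spins

A slowly relaxing observable must be nearly independent of site 0. To stay that way, it must nearly commute with $B$ and $B^\dagger$, and hence with

$$Z=\tfrac12[B^\dagger,B]=\sum_jb_j^2S_j^z .\tag{8}$$

The operator $Z$ acts like a field gradient, giving each spin its own frequency. Filtering $B$ at one of these frequencies isolates one spin. The slow observable must then nearly commute with every spin, so it is nearly a constant. The operator $K$ plays no part in these steps.

Both $B$ and $B^\dagger$ are needed to form $Z$. This explains why a weak reverse process removes the dark states that pure loss permits.

### B. Scope of the bounds

The open-system test for avalanches compares the slowest relaxation rate with $4^{-N}$ [3,4]. Our proof uses the dissipator only through Eq. (9) below, so at $p=1/2$ it also covers a depolarizing site. The chains of Sec. III B fail this stability test at every fixed disorder strength, once $N$ is large enough. This agrees with the expectation of Ref. [2] for power-law interactions. A purely dephasing site, as in Ref. [12], is not covered.

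We do not obtain a polynomial rate at exactly $p=0$, where Proposition 4 is qualitative. For $p<1/2$ we do not know the optimal exponent. Our bounds describe the worst case, and typical fields may relax much faster. They neither confirm nor exclude the particular $1/r$ fit of Ref. [1], and they do not predict the time scale of the plasma experiment.

## V. Theoretical approach

### A. Operator space within the Lindblad formalism

On one site, the operators $1$, $n-p$, $S^-$, $S^+$ are orthogonal, with squared norms $1$, $pq$, $p$, $q$. On site 0 they are eigenvectors of $\mathcal D$, with eigenvalues $0$, $-\gamma$, $-\gamma/2$, $-\gamma/2$. Thus $\mathcal D$ is self-adjoint and

$$\tfrac\gamma2Q_0\le-\mathcal D\le\gamma Q_0 .\tag{9}$$

Write $\mathrm{ad}_A=[A,\cdot\,]$. If $A$ is Hermitian and conserves $\hat N$, it commutes with $\rho_p$, so $\mathrm{ad}_A$ is self-adjoint. Applying this to $H$ gives

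$$\frac d{dt}\|X_t\|^2\le-\gamma\|Q_0X_t\|^2 .\tag{10}$$

If $[\hat N,A]=mA$, then $\rho_p^{-1/2}A\rho_p^{1/2}=(q/p)^{m/2}A$. Since $\|X\|$ is the Hilbert–Schmidt norm of $X\rho_p^{1/2}$,

$$\|AX\|\le\|A\|_\infty\|X\|,\qquad\|XA\|\le(q/p)^{m/2}\|A\|_\infty\|X\|.\tag{11}$$

In particular, when $A$ lowers $\hat N$ by one,

$$\sqrt q\,\|\mathrm{ad}_A\|\le\sqrt2\,\|A\|_\infty,\qquad \sqrt p\,\|\mathrm{ad}_{A^\dagger}\|\le\sqrt2\,\|A\|_\infty .\tag{12}$$

For such $A$ define

$$D_A(X)^2=q\|[A,X]\|^2+p\|[A^\dagger,X]\|^2,$$

and write $D_j$ when $A=S_j^-$. The form $D_j^2$ is diagonal in the single-site basis above, with values $0$, $2pq$, $p$, $q$. The $\Pi_j$ are commuting orthogonal projections whose product projects onto the identity. Therefore

$$\|Q_jX\|\le D_j(X),\qquad \|X\|^2\le\sum_j\|Q_jX\|^2\quad\text{for centered }X.\tag{13}$$

Finally, let $Y$ act trivially on site 0, and put $\bar K=\Pi_0K$. Expand $[H,Y]-\omega Y$ in the basis on site 0. The coefficients of $1$, $S_0^+$ and $S_0^-$ are $[\bar K,Y]-\omega Y$, $[B,Y]$ and $[B^\dagger,Y]$. Orthogonality gives, for every real $\omega$,

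$$\|[\bar K,Y]-\omega Y\|^2+D_B(Y)^2\le\|[H,Y]-\omega Y\|^2 .\tag{14}$$

### B. From damping at one site to a collective constraint

We combine a time window, as in resolvent approaches to semigroup decay [15], with a standard bound on energy transfer by local operators [16].

Fix $\|X\|=1$ and $T\ge1/\gamma$. Let $u(t)=\chi(t)X_t$, where $\chi(t)=\sin(\pi t/3T)$ on $[0,3T]$ and zero elsewhere. Let $\hat u(\omega)$ be its unitary Fourier transform. Put

$$\mu=\gamma+g,\qquad\Omega=\mu\ln(e\gamma T),\qquad\mathcal G=\mathrm{ad}_H-\omega .$$

The norm $\|\cdot\|_{L^2}$ includes integration over $t$ or $\omega$.

**Lemma 1.** There are operators $Y(\omega)$, acting trivially on site 0, such that

$$\|\hat u-Y\|_{L^2}\le7/\sqrt\gamma,\qquad\|\mathcal GY\|_{L^2}\le27\,\Omega/\sqrt\gamma .$$

They are centered if $X$ is centered.

*Proof.* Equation (10) gives $\|Q_0u\|_{L^2}\le\gamma^{-1/2}$ and $\|u\|_{L^2}\le\sqrt{3T/2}$. Since $\dot u-i[H,u]=\mathcal Du+\dot\chi X_t$, Plancherel's theorem and Eq. (9) give

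$$\|\mathcal G\hat u\|_{L^2}\le\sqrt\gamma+\pi/\sqrt{6T}\le3\sqrt\gamma .$$

Let $v(\omega)$ be the spectral projection of $\hat u(\omega)$ onto $|\mathcal G|\le\mu$, and set $Y=\Pi_0v$. Both projections preserve centering. We have

$$\|\hat u-v\|_{L^2}\le3\sqrt\gamma/\mu\le3/\sqrt\gamma,\qquad \|Q_0v\|_{L^2}\le4/\sqrt\gamma .$$

Since $Y=v-Q_0v$, the first claim follows. For the same reason, the part of $\mathcal GY$ with $|\mathcal G|\le\Omega$ has $L^2$ norm at most $3\sqrt\gamma+4\Omega/\sqrt\gamma\le7\Omega/\sqrt\gamma$.

To bound the rest, use

$$\Pi_0X=q\left[(1-n_0)X(1-n_0)+S_0^+XS_0^-\right]+p\left[n_0Xn_0+S_0^-XS_0^+\right].$$

Conjugating $\Pi_0$ by $e^{s\mathcal G}$ replaces each site-0 operator $A$ here by $e^{sH}Ae^{-sH}$. The new operator changes $\hat N$ by the same amount as $A$. Equations (4) and (11) therefore give

$$\|e^{s\mathcal G}\Pi_0e^{-s\mathcal G}\|\le4+8\sqrt{pq}\le8\qquad(|s|\le1/\mu).$$

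Hence $\|e^{\pm\mathcal G/\mu}Y\|\le8e\|v\|$. The function $xe^{-x/\mu}$ decreases for $x\ge\mu$. Each of the two parts of $\mathcal GY$ with $\pm\mathcal G>\Omega$ thus has $L^2$ norm at most

$$8e\,\Omega\,e^{-\Omega/\mu}\sqrt{3T/2}\le10\,\Omega/\sqrt\gamma .$$

Adding the three parts proves the second claim. ∎

### C. Frequency filtering: Resolving one spin from the collective operator

**Lemma 2.** Let $\mathcal Z$ be self-adjoint, and let $\mathcal A=\sum_k\mathcal A_k$ with $[\mathcal Z,\mathcal A_k]=\nu_k\mathcal A_k$ for real $\nu_k$. Let $f$ be bounded, with $|f(x)-f(\nu_k)|\le L_k|x-\nu_k|$ for all real $x$. Then

$$\Big\|\sum_kf(\nu_k)\mathcal A_kY\Big\|\le\sup|f|\;\|\mathcal AY\|+\Big(\sum_kL_k\|\mathcal A_k\|\Big)\|\mathcal ZY\| .$$

*Proof.* We have $f(\mathcal Z)\mathcal A_k=\mathcal A_kf(\mathcal Z+\nu_k)$. Therefore

$$\sum_kf(\nu_k)\mathcal A_k=f(\mathcal Z)\mathcal A-\sum_k\mathcal A_k\left[f(\mathcal Z+\nu_k)-f(\nu_k)\right].$$

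Apply this identity to $Y$ and use the spectral theorem for $\mathcal Z$. ∎

To select a single term $j$, we use the *tent*

$$f(x)=\max(0,\,1-|x-\nu_j|/\delta),\qquad \delta=\min_{k\ne j}|\nu_k-\nu_j| .$$

It has $L_j=1/\delta$. For $k\ne j$ it has $L_k=1/|\nu_k-\nu_j|$, because $f(x)\le|x-\nu_k|/|\nu_k-\nu_j|$ by the triangle inequality.

**Lemma 3.** Let the $b_j$ be distinct, and let $Y$ act trivially on site 0. Then

$$\|Q_jY\|^2\le50\,\kappa_j\,D_B(Y)^2 .$$

If $Y$ is centered, then $\|Y\|^2\le50\,\kappa\,D_B(Y)^2$, where $\kappa=\sum_j\kappa_j$ for $p<1/2$ and $\kappa=\max_j\kappa_j$ for $p=1/2$.

*Proof for $p<1/2$.* Take $\mathcal Z=\mathrm{ad}_Z$, with $Z$ from Eq. (8). The Jacobi identity gives

$$2\mathcal ZY=[B^\dagger,[B,Y]]-[B,[B^\dagger,Y]] .$$

Using Eq. (12) and $\|B\|_\infty\le\beta$, we obtain

$$\|\mathcal ZY\|\le\frac{\beta}{\sqrt{pq}}\,D_B(Y).\tag{15}$$

Apply Lemma 2 with a tent to two families:

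- $\mathcal A_k=\sqrt q\,b_k\,\mathrm{ad}_{S_k^-}$, with $\nu_k=-b_k^2$;
- $\mathcal A_k=\sqrt p\,b_k\,\mathrm{ad}_{S_k^+}$, with $\nu_k=b_k^2$.

In both cases $\|\mathcal A_k\|\le\sqrt2\,b_k$. We also have

$$|b_k^2-b_j^2|\ge b_j|b_k-b_j|,\qquad \frac{b_j}{|b_k-b_j|}\le1+\frac{b_k}{|b_k-b_j|}\le m_j .$$

These give $\sum_kL_kb_k\le2m_j/b_j$. Combining the two resulting inequalities in quadrature yields

$$b_jD_j(Y)\le D_B(Y)+\frac{4m_j}{b_j}\|\mathcal ZY\|\le\frac{5\beta m_j}{b_j\sqrt{pq}}\,D_B(Y).$$

Both claims follow from Eq. (13) and $q\ge1/2$.

*Proof for $p=1/2$.* The norm is now the normalized Hilbert–Schmidt norm, so the maps $\ell_k^a=\mathrm{ad}_{S_k^a}$ are self-adjoint for $a=x,y,z$. They form a spin-1 representation on the range of $Q_k$ and vanish on its complement. Put

$$\mathcal Z=\sum_kb_k\ell_k^x,\qquad\mathcal A=\sum_kb_k\ell_k^y=\sum_k\frac{b_k}2(\ell_k^++\ell_k^-),\qquad \ell_k^\pm=\ell_k^y\pm i\ell_k^z .$$

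Then $D_B(Y)^2=\|\mathcal ZY\|^2+\|\mathcal AY\|^2$, $[\mathcal Z,\ell_k^\pm]=\pm b_k\ell_k^\pm$, and $\|\ell_k^\pm\|=\sqrt2$.

Apply Lemma 2 to these $2N$ terms, with the tent centered at $b_j$ or $-b_j$. The coefficient of $\|\mathcal ZY\|$ is at most

$$\frac1{\sqrt2}\left[\frac{b_j}\delta+\sum_{k\ne j}\frac{b_k}{|b_k-b_j|}+\sum_k\frac{b_k}{b_k+b_j}\right]\le\frac{3m_j}{\sqrt2}.$$

Thus $\frac12b_j\|\ell_j^\pm Y\|\le\|\mathcal AY\|+(3m_j/\sqrt2)\|\mathcal ZY\|$. The Cauchy–Schwarz inequality gives $\|\ell_j^\pm Y\|^2\le22\kappa_jD_B(Y)^2$. For spin 1 we have $(\ell_j^y)^2+(\ell_j^z)^2\ge Q_j$, so

$$\|Q_jY\|^2\le\tfrac12\left(\|\ell_j^+Y\|^2+\|\ell_j^-Y\|^2\right)\le22\,\kappa_jD_B(Y)^2 .$$

Every $Q_k$ commutes with $\mathcal Z$ and $\mathcal A$. Both $\|Y\|^2$ and $D_B(Y)^2$ are therefore additive over the joint eigenspaces of the $Q_k$. Each component of a centered $Y$ is fixed by at least one $Q_j$. Applying the last inequality to each component and summing proves the second claim. ∎

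### D. Proof of Theorem 1

Normalize $\|X\|=1$ and take $Y(\omega)$ from Lemma 1. Lemma 3 and Eq. (14) give

$$\|Q_ju\|_{L^2}\le\|\hat u-Y\|_{L^2}+\sqrt{50\kappa_j}\,\|\mathcal GY\|_{L^2}\le C\,\Omega\sqrt{\kappa_j/\gamma}.$$

The last step uses $\kappa_j\Omega^2\ge g^2/b_j^2\ge1$. Since $\chi^2\ge3/4$ on $[T,2T]$, Eq. (6) follows.

For centered $X$, the second claim of Lemma 3 gives in the same way $\|u\|_{L^2}^2\le Ct_*\ln^2(e\gamma T)$. The norm $\|X_t\|$ is nonincreasing, so

$$\|X_{2T}\|^2\le C\,\frac{t_*}{T}\ln^2(e\gamma T).$$

Choose $T=C't_*\ln^2(e\gamma t_*)$ and note that $\gamma t_*\ge1$. The right side is then at most $C(3+\ln C')^2/C'$. This is below $e^{-2}$ for a large absolute constant $C'$, which proves Eq. (7). ∎

### E. Unequal fields: Proof of Theorem 2

Set $g=1$, so that $\|\bar K\|_\infty\le\|H\|_\infty\le(N+1)/4$. Rotations by $\pi$ about $z$ make all $J_{0j}$ positive and preserve the form (2).

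By the argument of Sec. V D, it suffices to prove

$$\|Y\|\le\Gamma^C\xi,\qquad \xi=\|[H,Y]-\omega Y\|,\tag{16}$$

for every real $\omega$ and every centered $Y$ acting trivially on site 0. If $|\omega|\ge N+1$, then $\xi\ge\|Y\|$ directly. Assume that $|\omega|<N+1$.

Consider operators $A$ on spins $1,\dots,N$ that change $\hat N$ by a fixed amount of magnitude at most two. Call such an $A$ *resolved* if $\|A\|_\infty\le\Gamma^C$ and $\|[A,Y]\|\le\Gamma^C\xi$. Each step below increases $C$ by an absolute amount.

Equation (11) gives $\|\mathrm{ad}_A\|\le(1+1/p)\|A\|_\infty$. By the Jacobi identity, the commutators of resolved operators used below are resolved. If $A$ is resolved, then so is $[\bar K,A]$. This follows from Eq. (14) and

$$[[\bar K,A],Y]=(\mathrm{ad}_{\bar K}-\omega)[A,Y]-[A,(\mathrm{ad}_{\bar K}-\omega)Y].$$

1. By Eq. (14), $B$ and $B^\dagger$ are resolved. Hence $Z$ is resolved.

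2. Apply Lemma 2 to $\mathrm{ad}_B$ and $\mathrm{ad}_{B^\dagger}$, with $\mathcal Z=\mathrm{ad}_Z$ and $f(x)=\max(|x|,b_{\min}^2)^{-1/2}$. This function is bounded by $b_{\min}^{-1}$, has Lipschitz constant at most $b_{\min}^{-3}$, and satisfies $f(\pm b_k^2)b_k=1$. Hence $\Sigma^\pm=\sum_{j\ge1}S_j^\pm$ are resolved.

3. Put $F=\sum_{j\ge1}\tilde\epsilon_jS_j^z$. Under global spin rotations, $F$ is the rank-one part of $\bar K$. The pair terms have rank zero or two. Consider the resolved operator $A=[\Sigma^-,\bar K]$. The map $\mathrm{ad}_{\Sigma^+}\mathrm{ad}_{\Sigma^-}$ multiplies its rank-two part by 4 and annihilates its rank-one part. Therefore

$$A-\tfrac14[\Sigma^+,[\Sigma^-,A]]=[\Sigma^-,F]=\sum_j\tilde\epsilon_jS_j^- .$$

   The commutator of $\Sigma^+$ with this operator equals $2F$. Hence $F$ is resolved.

4. Apply Lemma 2 to $\mathrm{ad}_{\Sigma^\pm}$, with $\mathcal Z=\mathrm{ad}_F$ and a tent at $\pm\tilde\epsilon_j$. All $L_k$ are at most $1/w$. Hence every $S_j^\pm$ is resolved, with a common exponent.

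Equation (13) now gives Eq. (16). ∎

### F. Slowly relaxing examples: Proof of Proposition 3

Let $X$ be centered and commute with $H$. By self-adjointness of $\mathrm{ad}_H$ and the Cauchy–Schwarz inequality for $-\mathcal D$,

$$\frac d{dt}\|X_t-X\|^2=2\,\mathrm{Re}\langle X_t-X,\mathcal DX_t\rangle\le\tfrac12\langle X,-\mathcal DX\rangle\le\tfrac\gamma2\|Q_0X\|^2 .$$

At $t=\tau$ we have $\|X_t-X\|\ge(1-1/e)\|X\|$. Thus

$$\tau\ge\frac{3\|X\|^2}{4\gamma\|Q_0X\|^2}.\tag{17}$$

(a) Put $\delta=|b_j-b_k|$, and form $H_0$ from $H$ by replacing $b_j$ and $b_k$ with their mean. Then $\|H-H_0\|_\infty\le\delta$. Both Hamiltonians lie within $\beta\le\Lambda/2$ of $\Lambda\mathsf S$, so their spectra avoid $(-\Lambda/2,\Lambda/2)$. Since $H_0$ commutes with $\mathsf S$, we have $\mathrm{sgn}\,H_0=\mathsf S$.

The principal-value formula $\mathrm{sgn}\,H=\pi^{-1}\int(H+iy)^{-1}dy$ and the resolvent identity give

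$$\|\mathrm{sgn}\,H-\mathsf S\|_\infty\le\frac1\pi\int\frac{\delta\,dy}{y^2+\Lambda^2/4}=\frac{2\delta}\Lambda .$$

Three quarters of the eigenvalues of $H$ are positive, as for $\mathsf S$. The operator $X=\mathrm{sgn}\,H-\frac12$ is therefore centered, with $\|X\|^2=3/4$. Since $Q_0\mathsf S=0$, we have $\|Q_0X\|\le2\delta/\Lambda$. Equation (17) proves the claim.

(b) Set $x_0=0$, $x_1=-\sum_{k=2}^Nk^{-\alpha}$, and $x_k=1$ for $k\ge2$. Then $\sum_kJ_{0k}x_k=0$. For $j\ge1$ choose

$$\epsilon_j=E-\frac1{x_j}\sum_{k\ne j}J_{jk}x_k ,$$

and take $\epsilon_0=E$. Since $2^{-\alpha}\le|x_1|\le C_\alpha$, a suitable $E$ places all fields in $[0,C_\alpha J]$.

The normalized state $\psi\propto\sum_jx_jS_j^+|\!\Downarrow\rangle$ is an eigenstate of $H$ with $n_0\psi=0$. It is therefore stationary at $p=0$.

For $p>0$, let $P=|\psi\rangle\langle\psi|$ and $s=\|P\|^2=pq^N\le1/2$. The centered operator $X=P-s$ has $\|X\|^2=s(1-s)$ and $\|Q_0X\|^2=ps$. Equation (17) gives $\tau\ge3/(8\gamma p)$. ∎

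### G. Pure loss: Proof of Proposition 4

Work on the orthogonal complement of $|\!\Downarrow\rangle$, which has dimension $d=2^{N+1}-1$. The kernel of $\sum_{k=0}^{d-1}H^kn_0H^k$ is the largest $H$-invariant subspace of $\ker n_0$. The determinant of this sum therefore vanishes exactly when some eigenvector $\psi$ of $H$ has $n_0\psi=0$. Such a vector also satisfies $B\psi=0$, by Eq. (1).

The determinant is a polynomial in the fields. Suppose that it vanished identically, and take $\epsilon_j=\lambda2^j$ with $\lambda\to\infty$. A subsequence of the normalized vectors $\psi$ would converge to an eigenvector of $\sum_j2^jS_j^z$. That operator has simple spectrum, so the limit is a single spin configuration. It has site 0 down and some other spin up. The operator $B$ annihilates no such configuration, which is a contradiction.

The determinant is thus nonzero for almost all fields. For those fields, $H-i\gamma n_0/2$ has no real eigenvalue on this space, since a real eigenvalue would force $n_0\psi=0$. The evolution between jumps therefore decays exponentially in every sector with $\hat N\ge1$. Each jump lowers $\hat N$ by one. Induction downward from $\hat N=N+1$ shows that the populations of all these sectors decay exponentially. ∎

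## VI. Conclusions

One site with loss and any nonzero gain relaxes a power-law coupled spin system in polynomial time, whatever the strength of its disorder. In a chain dissipating at one end, each spin forgets its preparation within a time algebraic in its distance from that site, uniformly in the chain length. These results turn the behavior suggested by eleven-spin simulations [1] into bounds for interacting systems of every size. At equal loss and gain they determine the worst-case exponent, $2\alpha+2$.

Two questions remain open. One is the optimal exponent for unequal loss and gain. The other is whether typical random fields give a polynomial rate for strictly pure loss, where no bound can hold for all fields.
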